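\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Conformal geodesics on Taub--NUT as two central force problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunajski and Tod that the conformal geodesic flow of the anti--self--dual Taub--NUT metric is completely integrable. In Hopf coordinates on $\C^2$, the linear map which makes the metric conformal to the Euclidean one also decouples the magnetic potential. The four commuting integrals, the separation of the Hamilton--Jacobi equation and the quadratures all follow from this observation. Up to a change of parameter and two rotations, every conformal geodesic is a pair of planar orbits under central forces.
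\end{abstract}
\maketitle

\section{Introduction}
A Hamiltonian system with $n$ degrees of freedom is integrable in the Arnold--Liouville sense if it has $n$ Poisson commuting first integrals which are independent on a dense open set. Sometimes the integrals are best found by recognising a simpler system in disguise. The Kepler problem, for example, turns into a harmonic oscillator when it is lifted by the Hopf map and the time is rescaled \cite{KS}. We shall treat a problem from conformal geometry in this way.

Consider a curve in a Riemannian four--manifold $(M,g)$, with arc--length $s$, unit tangent $u$ and acceleration $a=\nabla_u u$. It is a \emph{conformal geodesic}, or \emph{conformal circle}, if
\begin{equation}\label{cg}
\nabla_u a=-\big(|a|^2+L(u,u)\big)u+L^\sharp(u),
\end{equation}
where $L$ is the Schouten tensor. These curves depend only on the conformal class of $g$ \cite{BE}. Tod \cite{Tod} integrated (\ref{cg}) on some three--manifolds by means of conformal Killing--Yano forms, and Dunajski and Tod then proved the following result \cite[Theorem 1.1]{DT}.

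\begin{theo}\label{main}
On the anti--self--dual Taub--NUT manifold, equation (\ref{cg}) reduces to the motion of a charged particle in a self--dual magnetic field. This motion has four independent first integrals in involution, and so is completely integrable in the Arnold--Liouville sense. Its Hamilton--Jacobi equation is separable, and all conformal geodesics can be found by quadratures.
\end{theo}

After the reduction to a charged particle, the proof in \cite{DT} consists of two separate calculations. The first builds a quadratic integral from a conformal Killing--Yano form, and relies on evaluating Poisson brackets in polar coordinates. The second follows Gibbons and Ruback \cite{GR}: the Hamilton--Jacobi equation is expanded in parabolic coordinates, and the mixed terms are found to cancel. We shall replace both calculations by the one--line identity (\ref{key}). No Killing--Yano form or Killing tensor is needed, and no bracket is computed in coordinates. The integrals come out smooth on the whole phase space, and curves which meet the symmetry axis or the nut are included.

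Several ingredients are borrowed. The reduction to a charged particle is from \cite{DT}, and we reprove it in a few lines. The Hopf coordinates and the change of time are those of Kustaanheimo and Stiefel \cite{KS}, and our separating variables $|w_1|^2,|w_2|^2$ are the parabolic coordinates of \cite{GR,DT}. The view of Taub--NUT as a family of Berger spheres is standard \cite{IK}, and the argument for involution is the classical one for Hamiltonians of Liouville type. Related monopole systems on $\R^3$ are separated in \cite{KNO} and obtained from anharmonic oscillators on $\C^2$ in \cite{NY}. Motion on Taub--NUT in a magnetic field of the opposite duality is solved in \cite{JS}. Our contribution is the identity (\ref{key}) and the derivation of the theorem from it.

In \S\ref{lorentz} we shall pass from (\ref{cg}) to the Lorentz force equation, and in \S\ref{tn} we shall split its Hamiltonian into two planar parts. Theorem \ref{main} is the combination of Propositions \ref{reduction}, \ref{involution} and \ref{quadratures}.

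\section{From conformal circles to the Lorentz force}\label{lorentz}
Let $(M,g)$ be a hyper--K\"ahler four--manifold. It carries parallel self--dual two--forms $\Omega^i=g(\cdot,J_i\,\cdot)$, $i=1,2,3$, where $J_1,J_2,J_3$ are anticommuting complex structures. The metric is Ricci--flat, so (\ref{cg}) reads $\nabla_u a=-|a|^2u$.

\begin{prop}[\cite{DT}]\label{reduction}
A curve of unit speed is a conformal geodesic if and only if
\begin{equation}\label{lf}
\nabla_u u=e\,Ju,\qquad J=\sum_i c_iJ_i,
\end{equation}
for some constant $e\geq 0$ and some constant unit vector ${\bf c}\in\R^3$.
\end{prop}
\begin{proof}
The vectors $J_iu$ form an orthonormal basis of $u^\perp$, so $a=\sum_i g(a,J_iu)J_iu$. Along a conformal geodesic the coefficients are constant, since
\[
\frac{d}{ds}\,g(a,J_iu)=-|a|^2g(u,J_iu)+g(a,J_ia)=0 .
\]
Write them as $ec_i$. Conversely, (\ref{lf}) gives $\nabla_ua=e^2J^2u=-|a|^2u$.
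\end{proof}

Equation (\ref{lf}) describes a particle of charge $e$ in the self--dual magnetic field $F=\sum_ic_i\Omega^i$. If $F=d\Phi$, its solutions of unit speed are the trajectories of the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12\,g^{-1}(p-e\Phi,\,p-e\Phi)
\end{equation}
on the level $H=1/2$ in $T^*M$.

\section{Circles on Taub--NUT in Hopf coordinates}\label{tn}
Let $(r,\theta,\phi)$ be spherical polar coordinates of ${\bf x}=(x,y,z)\in\R^3$. The anti--self--dual Taub--NUT metric is
\[
g=V|d{\bf x}|^2+V^{-1}\Theta^2,\qquad V=1+\frac mr,\qquad \Theta=d\psi+m\cos\theta\,d\phi,
\]
where $m>0$ and $\psi$ has period $4\pi m$.\footnote{The flat case $m=0$, also allowed in \cite{DT}, is immediate. After a rotation of ${\bf x}$ we can take $\Phi=x\,dy+z\,d\psi$. Then $2H=[p_x^2+(p_y-ex)^2]+[p_z^2+(p_\psi-ez)^2]$ is already separated, and the commuting integrals are $p_y$, $p_\psi$ and the two expressions in square brackets.} It is hyper--K\"ahler \cite{GH,Dbook}, with
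\[
\Omega^3=dz\wedge\Theta+V\,dx\wedge dy,
\]
and with $\Omega^1,\Omega^2$ given by cyclic permutations of $(x,y,z)$.

We identify $M$ with $\C^2$ by
\[
w=(w_1,w_2)=\sqrt{2r}\;e^{i\psi/2m}\Big(e^{i\phi/2}\cos\frac\theta2,\;e^{-i\phi/2}\sin\frac\theta2\Big).
\]
The real Euclidean inner product on $\C$ or $\C^2$ will be denoted by $\la\cdot,\cdot\ra$. From now on $|\cdot|$ is the Euclidean norm, and we use this inner product to regard covectors as elements $p=(p_1,p_2)$ of $\C^2$. Set $\alpha_j=\la iw_j,dw_j\ra=|w_j|^2\,d\arg w_j$ and $\alpha=\alpha_1+\alpha_2$. Then
\[
x+iy=w_1\bar w_2,\qquad z=\tfrac12\big(|w_1|^2-|w_2|^2\big),\qquad r=\tfrac12|w|^2,\qquad \Theta=\frac mr\,\alpha .
\]
Thus $w\mapsto{\bf x}$ is the Hopf map. The group $SU(2)$ preserves $r$ and $\alpha$, and induces all rotations of ${\bf x}$. It therefore acts by isometries which rotate the triple $(\Omega^1,\Omega^2,\Omega^3)$, and it is enough to consider $F=\Omega^3$.

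\subsection{Splitting the Hamiltonian}
Let $T$ be the symmetric operator
\[
Tp=p+\frac1{2m}\la iw,p\ra\,iw .
\]
It multiplies $iw$ by $(r+m)/m$ and fixes the orthogonal complement of $iw$.

\begin{lemma}\label{form}
The inverse metric and a potential for $\Omega^3$ are given by
\[
g^{-1}(p,p)=\frac{|Tp|^2}{2m+|w|^2},\qquad
\Phi=\big(m+\tfrac12|w_2|^2\big)\alpha_1-\big(m+\tfrac12|w_1|^2\big)\alpha_2 .
\]
\end{lemma}
\begin{proof}
Differentiating the Hopf map gives
\[
\begin{pmatrix}dx+i\,dy\\ dz+i\alpha\end{pmatrix}
=\begin{pmatrix}\bar w_2& w_1\\ \bar w_1&-w_2\end{pmatrix}
\begin{pmatrix}dw_1\\ d\bar w_2\end{pmatrix}.
\]
The matrix is $|w|$ times a unitary one. Unitary matrices preserve the Euclidean metric and its K\"ahler form, so
\[
|d{\bf x}|^2+\alpha^2=|w|^2|dw|^2,\qquad dx\wedge dy+dz\wedge\alpha=r\,d(\alpha_1-\alpha_2).
\]
As $\alpha=\la iw,dw\ra$ and $V|w|^2=2m+|w|^2$, the first relation yields
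\[
g=V\Big(|d{\bf x}|^2+\frac{m^2}{(r+m)^2}\,\alpha^2\Big)=(2m+|w|^2)\,|T^{-1}dw|^2 .
\]
The second yields $\Omega^3=m\,d(\alpha_1-\alpha_2)+dx\wedge dy$. This is $d\Phi$, because $x\,dy-y\,dx=|w_2|^2\alpha_1-|w_1|^2\alpha_2$.
\end{proof}

The coefficient of $\alpha_1$ in $\Phi$ depends on $w_2$, and that of $\alpha_2$ on $w_1$. \emph{The operator $T$ removes this coupling.} Indeed $\la iw,\Phi\ra=m(|w_1|^2-|w_2|^2)$, so that
\begin{equation}\label{key}
T\Phi=\Phi+\tfrac12\big(|w_1|^2-|w_2|^2\big)\alpha
=\big(m+\tfrac12|w_1|^2\big)\alpha_1-\big(m+\tfrac12|w_2|^2\big)\alpha_2 .
\end{equation}
In terms of the angular momenta $\ell_j=\la iw_j,p_j\ra$, the $j$th component of $T(p-e\Phi)$ is therefore $p_j+ib_jw_j$, where
\[
b_j=\frac{\ell_1+\ell_2}{2m}+(-1)^je\big(m+\tfrac12|w_j|^2\big).
\]
With $n_j=m+|w_j|^2$, the Hamiltonian (\ref{ham}) becomes
\[
H=\frac{|p_1+ib_1w_1|^2+|p_2+ib_2w_2|^2}{2(n_1+n_2)} .
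\]
Equivalently, for any constant $h$,
\begin{equation}\label{split}
(n_1+n_2)(H-h)=E_1+E_2,\qquad E_j=\tfrac12|p_j|^2+U_j,
\end{equation}
where $U_j=\ell_jb_j+\frac12b_j^2|w_j|^2-hn_j$. All that we shall need about $U_j$, apart from its term $-hn_j$, is that it is a polynomial in $|w_j|^2$, $\ell_1$ and $\ell_2$.

\subsection{Four integrals in involution}
The function $Q=E_1-n_1(H-h)$ does not depend on $h$, and is smooth on all of $T^*M$. By (\ref{split}),
\begin{equation}\label{EQ}
E_1=Q+n_1(H-h),\qquad E_2=-Q+n_2(H-h).
\end{equation}

\begin{prop}\label{involution}
The functions $\ell_1,\ell_2,H,Q$ Poisson commute. They are independent wherever $\la w_1,p_1\ra\la w_2,p_2\ra\neq0$.
\end{prop}
\begin{proof}
The function $\ell_j$ generates rotations of the pair $(w_j,p_j)$. Hence $\ell_1$ and $\ell_2$ commute with each other, and with $E_1,E_2,H,Q$. Apart from their dependence on $\ell_1$ and $\ell_2$, the functions $E_1$ and $E_2$ are rotation invariants of different canonical pairs, so $\{E_1,E_2\}=0$.

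Fix a point of $T^*M$, and let $h$ be the value of $H$ there. At this point (\ref{EQ}) gives
\[
dE_1=dQ+n_1\,dH,\qquad dE_2=-dQ+n_2\,dH .
\]
Therefore $(n_1+n_2)\{Q,H\}=\{E_1,E_2\}=0$.

The same formulae show that $dH,dQ$ and $dE_1,dE_2$ have the same span. Along the cotangent fibre $d\ell_j=\la iw_j,dp_j\ra$, and $dE_j=\la p_j,dp_j\ra$ modulo $d\ell_1,d\ell_2$. These four covectors are independent when $iw_j$ and $p_j$ are independent over $\R$ for both $j$, that is, when both $\la w_j,p_j\ra$ are non--zero.
\end{proof}

The set where $\la w_1,p_1\ra\la w_2,p_2\ra\neq0$ is open and dense in $T^*M$. It is also dense in the level $H=1/2$, whose fibres are ellipsoids.

\subsection{Separation of variables and quadratures}
Write $w_j=\rho_je^{i\phi_j}$. The momentum conjugate to $\phi_j$ is $\ell_j$, and $|p_j|^2=p_{\rho_j}^2+\ell_j^2/\rho_j^2$. Given constants $\ell_1,\ell_2,h,q$, put $q_1=q$, $q_2=-q$ and
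\[
R_j(\rho_j)=2(q_j-U_j)-\ell_j^2/\rho_j^2 .
\]

\begin{prop}\label{quadratures}
The Hamilton--Jacobi equation $H(w,dS)=h$ has the separated complete integral
\[
S=\ell_1\phi_1+\ell_2\phi_2\pm\int\sqrt{R_1}\,d\rho_1\pm\int\sqrt{R_2}\,d\rho_2 ,
\]
defined where $R_1,R_2>0$. Every trajectory of $H$ can be found by quadratures.
\end{prop}
\begin{proof}
On the graph of $dS$ we have $E_1=q$ and $E_2=-q$. By (\ref{split}) and (\ref{EQ}), this gives $H=h$ and $Q=q$. So $S$ solves the equation, and its four parameters are the values of $\ell_1,\ell_2,H,Q$ at $dS$. The map from the parameters to $dS|_w$ thus has a smooth left inverse, which means that $S$ is a complete integral.

Now take any trajectory, with $H=h$ and $Q=q$, and reparametrise it by $ds=(n_1+n_2)\,dt$. Along it $d(E_1+E_2)=(n_1+n_2)\,dH$, so it obeys Hamilton's equations for $E_1+E_2$ in the time $t$:
\[
w_j'=p_j+i\nu_jw_j,\qquad p_j'=-\nabla U_j+i\nu_jp_j,\qquad \nu_j=\frac{\partial(U_1+U_2)}{\partial\ell_j}.
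\]
Here $\nabla$ is the Euclidean gradient in $w_j$ at fixed $\ell_1,\ell_2$. The terms with $\nu_j$ disappear in rotating frames. If $w_j=e^{i\chi_j}v_j$ with $\chi_j'=\nu_j$, then $v_j'=e^{-i\chi_j}p_j$ and
\begin{equation}\label{central}
v_1''=-\nabla U_1(v_1),\qquad v_2''=-\nabla U_2(v_2).
\end{equation}
Since $\ell_1,\ell_2$ are constant, these are two uncoupled central force problems in the plane, with energies $q_j$ and angular momenta $\ell_j$. Each is solved by the usual quadratures \cite[\S8]{Arnold}
\[
(\rho_j')^2=R_j(\rho_j),\qquad \rho_j^2\,(\arg v_j)'=\ell_j .
\]
(The radius $\rho_j$ is constant if it starts at a multiple root of $R_j$. If $\ell_j=0$, then $v_j$ stays on a line through the origin, and $\rho_j$ is read as a signed coordinate on this line.) Finally $\nu_j$ and $n_j$ are polynomials in $\rho_1^2,\rho_2^2$, so the remaining unknowns $\chi_j=\int\nu_j\,dt$ and $s=\int(n_1+n_2)\,dt$ are also given by quadratures.
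\end{proof}

Propositions \ref{reduction}, \ref{involution} and \ref{quadratures} together establish Theorem \ref{main}.

\medskip\noindent
{\bf Remarks.}
\begin{itemize}
\item For $\eta=|w_j|^2$ the radial equation reads
\[
(\eta')^2=8\eta\,(q_j+hn_j)-4(\ell_j+b_j\eta)^2 .
\]
If $e\neq0$, the right hand side is a quartic in $\eta$ with leading term $-e^2\eta^4$. This recovers the elliptic integrals of \cite{DT}.
\item The sign of the leading term bounds $|w_1|$ and $|w_2|$, and the value of $H$ then bounds $p$. So for $e\neq0$ the joint level sets of $\ell_1,\ell_2,H,Q$ are compact, and by the Arnold--Liouville theorem \cite[\S49]{Arnold} their regular components are four--tori. In particular, a conformal geodesic on Taub--NUT is either a metric geodesic or is bounded.
\end{itemize}

\end{document}
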